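# Size Ramsey numbers of complete hypergraphs versus matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javadi and Omidi determined the size Ramsey number of a complete graph versus a matching, and asked whether the analogous formula holds for $r$-uniform hypergraphs. We prove that it holds for every uniformity and every matching size, provided the number of vertices of the clique exceeds an absolute constant.

## 1. Introduction

Let $K_n^r$ be the complete $r$-graph on $n$ vertices and $tK_r^r$ a matching of size $t$. Write $F\to(G,H)$ if every red–blue colouring of the edges of $F$ has a red $G$ or a blue $H$. The size Ramsey number $\hat R(G,H)$ is the least number of edges of such an $F$. For $1\le q\le r\le n$ put
$$g_{n,r,q}(t)=\min\Big\{\sum_i\binom{n+q(s_i-1)}{r}:\ s_i\in\mathbb Z^+,\ \sum_i s_i\ge t\Big\}.$$

**Previous results.** Erdős and Faudree [4] determined $\hat R(K_n,tK_2)$ for $n\ge4t-1$ and for $t=2$. Javadi and Omidi [7] proved that $\hat R(K_n,tK_2)=g_{n,2,2}(t)$ for all $n\ge2$ and $t\ge1$. They observed that $\hat R(K_n^r,tK_r^r)\le g_{n,r,r}(t)$ and asked whether equality holds for every $r$.

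To my knowledge, this question has remained open for every $r\ge3$. Recent work treats other questions of Erdős and Faudree on graphs [10], and hypergraph Ramsey problems with a matching in every colour [9]. See [3] for background on hypergraph size Ramsey numbers.

**New results.**

**Theorem 1.** There is an absolute constant $n_0$ such that for all $n\ge n_0$, all $2\le r\le n$ and all $t\ge1$,
$$\hat R(K_n^r,tK_r^r)=\min\Big\{\sum_i\binom{n+r(s_i-1)}{r}:\ s_i\in\mathbb Z^+,\ \sum_i s_i\ge t\Big\}.$$

The case $r=2$ is the theorem of [7]. Theorem 1 answers the question for all $t$ and all but finitely many pairs $(n,r)$. We do not settle the remaining pairs, and we do not optimise $n_0$. An immediate consequence is the hypergraph form of the Erdős–Faudree limit formula: for $n\ge n_0$,
$$\lim_{t\to\infty}\frac{\hat R(K_n^r,tK_r^r)}{t}=\min_{s\ge1}\frac1s\binom{n+r(s-1)}r .$$

The method gives two further exact results.

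**Theorem 2.** There is an absolute constant $C'$ such that the following hold for $r\ge3$, $n\ge C'r^2$ and $t\ge1$.

(a) For $2\le q\le r$, the least number of copies of $K_r^q$ in a $q$-graph $F\to(K_n^q,tK_q^q)$ is $g_{n,r,q}(t)$.

(b) The least number of edges in an $r$-graph that contains $K_n^r$ after the deletion of any $t-1$ vertices is $g_{n,r,1}(t)$.

For $q=2$, part (a) determines the clique-counting Ramsey numbers of $(K_n,tK_2)$ in the sense of Fox, Tidor and Zhang [5]. The graph analogue of (b) is studied in [11].

**Method.** The proof in [7] uses proper vertex colourings. We instead order the vertices randomly, as in the standard proof of the Caro–Wei bound [1], and colour the top edge of each clique blue. Section 4 proves the exact bound for hosts with few vertices and shows that it survives gluing along small sets. Sections 5–7 show that hosts which cannot be decomposed in this way have edges to spare.

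## 2. Reformulation

Fix $r\ge3$ and $1\le q\le r\le n$. Put $k=n-q$, $g=g_{n,r,q}$ and $g(0)=0$. The function $g$ is nondecreasing and subadditive.

A *family* is a finite family of $n$-sets, unless another size is specified. The union of a family $\mathcal K$ is $V(\mathcal K)$. Its *edges* are the $r$-subsets of its members, and $M(\mathcal K)$ is their number.

A *blocker* is a collection of $q$-sets such that every member of $\mathcal K$ contains one of them. Let $f(\mathcal K)$ be the least matching number of a blocker. Then $f(\mathcal K\cup\mathcal K')\le f(\mathcal K)+f(\mathcal K')$. We write $V,M,f$ when the family is clear.

**Theorem 3.** There are absolute constants $C,r_0$ such that every family satisfies $M\ge g(f)$ in each of the following cases:

1. $q=r$ and $n\le r(r-1)/7$;
2. $k\ge Cr^2$;
3. $q=r\ge r_0$.

*Proof of Theorems 1 and 2.* Let $q\ge2$ and $F\to(K_n^q,tK_q^q)$, and let $\mathcal K$ consist of the vertex sets of the $n$-cliques of $F$. Colouring blue the edges of $F$ that lie in a blocker leaves no red $n$-clique, so $f\ge t$. Every edge of $\mathcal K$ spans a $K_r^q$ in $F$. Hence $F$ has at least $g(t)$ such cliques whenever Theorem 3 applies.

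Conversely, $K^q_{n+q(s-1)}\to(K_n^q,sK_q^q)$, as one sees by deleting the vertices of a maximal blue matching. Disjoint unions of these cliques attain $g(t)$. This proves Theorem 2(a). Together with [7] for $r=2$, it proves Theorem 1 with $n_0=Cr_0^2+r_0$.

For $q=1$, $f$ is the least size of a set meeting all members. Theorem 2(b) follows in the same way, with disjoint unions of the cliques $K^r_{n+s_i-1}$ attaining the bound. ∎

**Notation.** Two distinct vertices are *adjacent* if they lie in a common member. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods, and $d(v)$ for the number of edges containing $v$. A *face* is a $(k+1)$-subset of a member.

Give the vertices independent uniform labels $\xi_v\in(0,1)$. The $q$ highest vertices of each member form a $q$-set, and these sets form a blocker $B(\mathcal K)$. Let $S=S(\mathcal K)$ be its union. Equivalently, $S$ is the set of top vertices of faces. With $\pi_v=\mathbb P(v\in S)$,
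$$qf\le|S|,\qquad \frac qn\le\pi_v\le1-\frac{k}{|N[v]|}.\tag{1}$$

The next definition and lemma apply to any pair of integers $k\ge r\ge2$. Put
$$b=\binom kr,\qquad\beta=\frac bk,\qquad \phi(z)=b-\binom{(k-z)_+}{r}\quad(z=0,1,2,\dots).$$
The function $\phi$ is nondecreasing and concave with $\phi(0)=0$, so it is subadditive. Also,
$$\phi(z)\ge b\big(1-(1-z/k)^r\big)\ge\beta z\quad(z\le k),\qquad \phi(z)\ge b(1-e^{-rz/k})\quad(z\ge0).\tag{2}$$

The following greedy count is in the spirit of Chakraborti and Loh [2].

**Lemma 4.** Let $\mathcal Q$ be a nonempty family of $k$-sets and let $Z\subseteq V(\mathcal Q)$. Then $Z$ has a partition into sets $Z_i$, each inside a member, such that at least $\sum_i\phi(|Z_i|)\ge\phi(|Z|)$ edges meet $Z$. In particular, $M(\mathcal Q)\ge b+\phi(|V(\mathcal Q)|-k)$.

*Proof.* Repeatedly choose a member $Q_i$ containing an unassigned vertex of $Z$, and let $Z_i$ consist of all unassigned vertices of $Z\cap Q_i$. Exactly $\phi(|Z_i|)$ edges inside $Q_i$ meet $Z_i$, and none of them lies in an earlier $Q_j$. For the last statement, let $Z$ be the complement of one member. ∎

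## 3. Proof of Theorem 3, case 1

Fix $v$ and put $\gamma=d(v)/\binom{n-1}{r-1}$. We show that $\pi_v\le\gamma r/n=d(v)/\binom nr$. Summing over $v$ and using (1) then gives $M\ge f\binom nr\ge g(f)$.

Let $|N[v]|=n+a$. Apply Lemma 4 with parameters $(n-1,r-1)$ to the sets $K\setminus\{v\}$, where $v\in K\in\mathcal K$. This gives $\gamma\ge2-e^{-7a/r}$. If $a\le r/2$, then $\gamma\ge1+a/r$, and (1) gives $\pi_v\le(r+a)/n\le\gamma r/n$.

Suppose that $a>r/2$, so that $\gamma>1.96$. Condition on $\xi_v=1-x$. Let $R=\sum_X2^{-j(X)}$, where $X$ runs over the edges containing $v$, and $j(X)$ counts the vertices of $X$ above $v$. Then $\mathbb ER=d(v)(1-x/2)^{r-1}$.

If $v\in S$, some member containing $v$ has at most $r-1$ vertices above $v$. Over the edges through $v$ in that member, the mean of $j(X)$ is at most $(r-1)^2/(n-1)\le(r-1)r/n$. By convexity, $R\ge\binom{n-1}{r-1}2^{-(r-1)r/n}$. With $x_1=(2\ln2)r/n$, Markov's inequality gives
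$$\mathbb P(v\in S\mid\xi_v=1-x)\le\gamma\, e^{-(r-1)(x-x_1)/2}.$$
Integrating this bound over $x\ge x_1$, we get
$$\pi_v\le x_1+\frac{2\gamma}{r-1}\le\Big(1.39+\frac{2\gamma}7\Big)\frac rn\le\frac{\gamma r}n .\qquad∎$$

From now on we assume $k>r$, as we may in the remaining cases.

## 4. Small families and gluing

Put $\rho=r^{1/(r-1)}<2$ and $N_0=\rho(k-r)$.

**Lemma 5.** Let $\mathcal H$ be a nonempty family of $(k+1)$-sets on $N\le N_0$ vertices. Let $s$ be the number of distinct top vertices of its members. Then
$$M(\mathcal H)\ge\mathbb E\Big[\binom{k+s}r+\phi(N-k-s)\Big].$$

*Proof.* We first show that
$$r\phi(z)\ge z\binom{N-z-1}{r-1}\qquad(0\le z\le N-k-1).\tag{3}$$
Here $z<k-r$, so convexity gives
$$\phi(z)=\sum_{i=1}^z\binom{k-i}{r-1}\ge z\binom{k-(z+1)/2}{r-1}.$$
For $0\le j\le r-2$ we have
$$\rho\Big(k-j-\frac{z+1}2\Big)\ge N_0-z-1\ge N-z-1-j>0.$$
Multiplying these $r-1$ inequalities proves (3).

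Now use induction on $N$. Put $m=k+s$ and $z=N-m$, so that $0\le z\le N-k-1$. Let $w$ be the highest vertex, and let $M_w$ count the edges avoiding $w$. We claim that
$$M_w\ge\mathbb E\Big[\binom{m-1}r+\phi(z)\ \Big|\ w\Big].\tag{4}$$

Let $\mathcal H'$ consist of the members avoiding $w$. If it is empty, then $s=1$, and (4) is Lemma 4 applied to the sets $H\setminus\{w\}$.

Otherwise $\mathcal H'$ has $s-1$ top vertices and, say, $N'$ vertices. The $N-1-N'$ vertices outside $V(\mathcal H')\cup\{w\}$ lie in sets $H\setminus\{w\}$ with $w\in H$. So Lemma 4 gives $M_w\ge M(\mathcal H')+\phi(N-1-N')$. The induction hypothesis and subadditivity of $\phi$ now give (4).

Finally, $\mathbb EM_w=(1-r/N)M(\mathcal H)$, while by (3),
$$\binom{m-1}r+\phi(z)-\Big(1-\frac rN\Big)\Big[\binom mr+\phi(z)\Big]=\frac1N\Big[r\phi(z)-z\binom{m-1}{r-1}\Big]\ge0.$$
Averaging (4) over $w$ completes the proof. ∎

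Applying Lemma 5 to the faces and using (1), we obtain
$$M\ge g(f)\quad\text{whenever } |V|\le N_0.\tag{5}$$

Fix $\eta,\theta\in(0,1)$ with $\varepsilon:=\theta^{r-1}\le\eta^2$. A *piece* of $\mathcal K$ is a nonempty subfamily $\mathcal C\subseteq\mathcal K$ such that
$$\frac{k}{1-\eta}\le|V(\mathcal C)|\le N_0$$
and whose *boundary* $V(\mathcal C)\cap V(\mathcal K\setminus\mathcal C)$ has at most $\theta k$ vertices.

**Lemma 6.** If $\mathcal K$ has a piece, then there is a partition $\mathcal K=\mathcal P\cup\mathcal J$ such that $\mathcal P\neq\emptyset$, the possibly empty family $\mathcal J$ has no piece, and
$$M(\mathcal K)\ge g(f(\mathcal P))+(1-\varepsilon)M(\mathcal J).$$

*Proof.* Successively remove pieces $\mathcal C_1,\mathcal C_2,\dots$ of the current family until it has none. Let $\mathcal P$ be their union and $\mathcal J$ the remainder. Put $V_i=V(\mathcal C_i)$ and $h=\sum|V_i|-|\bigcup V_i|$.

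Let $Y_i$ be the boundary of $\mathcal C_i$ when it is removed. Counting vertex by vertex gives $\sum|Y_i|\le h+|V(\mathcal J)|$. The piece $\mathcal C_i$ shares at most $\binom{|Y_i|}r\le\varepsilon\beta|Y_i|$ edges with what remains. Also $\beta|V(\mathcal J)|\le M(\mathcal J)$, since all degrees are at least $\binom{k-1}{r-1}=r\beta$. Therefore
$$M(\mathcal K)\ge\sum_iM(\mathcal C_i)-\varepsilon\beta h+(1-\varepsilon)M(\mathcal J).\tag{6}$$

Use the same labels for all pieces. Let $T_i$ consist of the $|V_i|-k$ highest vertices of $V_i$. Then $S_i:=S(\mathcal C_i)\subseteq T_i$ and $|T_i|\le k$.

For $v\in V_i$, the event $v\in T_i$ has probability at least $\eta$. It is increasing in $\xi_v$ and decreasing in every other label. By Harris's inequality [6], events that are monotone in the same direction in each coordinate of a product measure are positively correlated. Thus $\mathbb P(v\in T_i\cap T_j)\ge\eta^2$ for $v\in V_i\cap V_j$. For each $v$, apply this to the first $i$ with $v\in V_i$ and to each later such $j$. This gives
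$$\mathbb E\Big[\sum|T_i|-\Big|\bigcup T_i\Big|\Big]\ge\eta^2h\ge\varepsilon h.\tag{7}$$

Take a maximum matching in $B(\mathcal P)$, and assign each of its sets to one $B(\mathcal C_i)$ containing it. If $t_i$ sets are assigned to index $i$, then
$$qt_i\le|S_i|,\qquad q\sum t_i\le\Big|\bigcup T_i\Big|,\qquad\sum t_i\ge f(\mathcal P).$$
By (2) and $\binom k{r-1}\ge\beta$,
$$\binom{k+|S_i|}r+\phi(|T_i|-|S_i|)\ge g(t_i)+\beta(|T_i|-qt_i).$$
Sum over $i$ and take expectations. Lemma 5 and (7) give $\sum M(\mathcal C_i)\ge g(f(\mathcal P))+\varepsilon\beta h$. Now apply (6). ∎

## 5. Thresholds

For a nonempty proper subset $X$ of a face, define its *threshold*
$$p_X=\min_{H\supseteq X}\ \max_{u\in H\setminus X}\xi_u,$$
where $H$ runs over the faces. Say that $X$ *survives* if all its labels are below $p_X$. A vertex survives exactly when it is not in $S$. Since $p_X$ does not depend on the labels in $X$, we have $\pi_v=1-\mathbb Ep_v$ and
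$$M=\mathbb E\sum_{X\text{ a surviving edge}}p_X^{-r}.\tag{8}$$

**Lemma 7.** Any set $Z$ of surviving vertices has a partition into groups $Z_i$ of size at most $k$ with the following properties. All vertices of $Z_i$ have the same threshold $p_i$. There are pairwise disjoint sets $E_i$, where $E_i$ consists of $\phi(|Z_i|)$ surviving edges of threshold $p_i$ that meet $Z_i$.

*Proof.* Choose an unassigned $u\in Z$ of least threshold $p_i$, and a face attaining this threshold. Since $u$ survives, the top vertex of that face has label $p_i$ and is not $u$. Delete the top vertex to obtain a $k$-set $Q_i$. Let $Z_i$ consist of the unassigned vertices of $Z\cap Q_i$, and let $E_i$ consist of the edges in $Q_i$ meeting $Z_i$. Repeat.

Every vertex of $Z_i$ has threshold at most $p_i$, hence exactly $p_i$. Each $X\in E_i$ has all labels below $p_i$, and $p_X\le p_i$. If $p_X<p_i$, some face containing $X$ would have all labels below $p_i$. This is impossible because $X$ meets $Z_i$. So $X$ survives with threshold $p_i$. Disjointness follows as in Lemma 4. ∎

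At least $k$ neighbours of $v$ have label at most $p_v$. Let their number be $k+z_v$, and put
$$\zeta_v=1-e^{-(r-1)z_v/k},\qquad D_v=\frac{d(v)}{\binom{k-1}{r-1}}.$$
Note that $M=\beta\sum_vD_v$.

**Lemma 8.** $D_v\ge\mathbb E[p_v^{1-r}+\zeta_v]$.

*Proof.* Identity (8) and Lemma 7 use only the system of faces. Apply them, with parameters $(k-1,r-1)$, to the *link* consisting of the sets $H\setminus\{v\}$ for faces $H\ni v$. The link has $d(v)$ edges.

The least top label of a link face is $p_v$. Let $H'$ be a link face attaining it. The $\binom{k-1}{r-1}$ link edges in $H'$ that avoid its top vertex survive with threshold $p_v$.

The $z_v$ neighbours outside $H'$ with label below $p_v$ also survive in the link. By Lemma 7, subadditivity and (2), they meet at least $\binom{k-1}{r-1}\zeta_v$ further surviving link edges. Each of these contributes at least $1$ to the sum in (8). ∎

**Lemma 9.** Let $\Delta=|V|-\sum_{v\notin S}1/p_v$. Then $\mathbb E\Delta^2\le M/((r-1)\beta)$.

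*Proof.* Put $R_v=\mathbf 1_{v\notin S}/p_v$. Conditional on all other labels, $R_v$ has mean $1$. By Bernoulli's inequality and Lemma 8,
$$\operatorname{Var}R_v=\mathbb E[1/p_v-1]\le D_v/(r-1).$$
It therefore suffices to prove $\mathbb E[R_uR_v]=1$ for $u\ne v$.

Condition on all labels except $\xi_u,\xi_v$. Then
$$p_v=\min\{\alpha,\max(\gamma,\xi_u)\},\qquad p_u=\min\{\alpha',\max(\gamma,\xi_v)\}$$
for constants $\alpha,\alpha',\gamma$. Here $\gamma=p_{\{u,v\}}$, the constants $\alpha,\alpha'$ come from faces containing just one of the two vertices, and empty minima are $\infty$.

If $\gamma\ge\alpha$, then $R_v$ does not depend on $\xi_u$, and we integrate over $\xi_u$ first. The case $\gamma\ge\alpha'$ is symmetric. Otherwise both vertices survive exactly when $\xi_u,\xi_v<\gamma$, and then $R_uR_v=\gamma^{-2}$. In each case the mean is $1$. ∎

From now on put $\kappa=k/r$.

## 6. Proof of Theorem 3, case 2

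In this section $o(1)$ tends to zero as $k/r^2\to\infty$, uniformly in all other parameters. Constants in $O(\cdot)$ are absolute. We use $\binom{mk+O(r)}r=(1+o(1))m^rb$ for $m\ge1$.

We have $(r-1)(\rho-1)>1.464$. This is checked directly for $r=3,4$, and follows from $(r-1)(\rho-1)\ge\ln r$ for $r\ge5$. Hence
$$N_0\ge k+\frac{1.46k}{r-1}.\tag{9}$$
Put
$$\mu=1+\frac{1.43}{r-1},\qquad A=\mu^{r-1}<4.2,\qquad W=[m_-,m_+]=\Big[1+\frac1{9r},\ 1+\frac{1.44}{r-1}\Big].$$

### 6.1 Increments of $g$

For $m\ge\mu$, the inequality $-\ln(1-u)\ge2u/(2-u)$ with $u=(1-1/\mu)/2$ gives
$$2\Big(\frac{1+m}{2m}\Big)^r\le2\exp\Big(-\frac{2.86r}{4r+0.29}\Big)\le2e^{-0.698}<1.$$
So every part $s$ of an optimal sum for $g(t)$ satisfies $k+qs\le\mu k$, since otherwise two parts $\lceil s/2\rceil$ would be cheaper. Increasing one part by $1$ shows that for $t\ge1$,
$$g(t+1)\le g(t)+L,\qquad L:=q\binom{\lfloor\mu k\rfloor+q}{r-1}=(1+o(1))\frac{Abrq}k.\tag{10}$$
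Let $\bar g(t)=\min\{g(t),Lt\}$. For all $t\ge0$ it follows that
$$g(s+t)\le g(s)+\bar g(t)\quad(s\ge1),\qquad \bar g(t)\le g(s)+L(t-s)_+\quad(s\ge0).\tag{11}$$

### 6.2 An approximate bound with a surplus

Put $\psi(a)=0.9(1-(1-a)^3)+0.1a$. Note that $\psi(a)\ge a$ on $[0,1]$.

**Lemma 10.** There is an absolute $c\in(0,0.1)$ such that for all $0<a\le1$ and $m\ge1$, some $x\in[0,a(m-1)]$ satisfies
$$\mathbf 1_{x>0}(1+x)^r+rA\big(a(m-1)-x\big)\le m^r\big(\psi(a)-ca\mathbf 1_{m\notin W}\big).\tag{12}$$

*Proof.* We first prove (12) with $c=0$. Put $u=1-a$, $y=r(1-1/m)$ and $w=0.1+0.9u^2$. Then
$$\psi(a)=a(1+0.9u+0.9u^2)=1-uw.$$
For $x=0$, the left side of (12) divided by $am^r$ equals $Ay(1-y/r)^{r-1}$. This is at most $4.2y$. It is also at most its value at $y=1$, namely $(1+0.43/r)^{r-1}<1.54$. So $x=0$ works unless
$$u<0.45\quad\text{and}\quad 4.2y>1+0.9u+0.9u^2.$$
In that case $4.2y>5w$ and $uw<0.13$, so $y\ge w/(1-uw)$. Then $x=a(m-1)$ works, because
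$$\Big(\frac{1+x}m\Big)^r=\Big(1-\frac{uy}r\Big)^r\le\frac1{1+uy}\le1-uw.$$

It remains to gain the extra term when $m\notin W$. If $m<m_-$, then $x=0$ makes the left side at most $a/2$, which suffices.

If $m>m_+$, write $m=\mu(1+h)$, so that $rh\ge0.005$. Use the $x$ already found for $(a,\mu)$. The left side is at most
$$\mu^r\psi(a)+rAa(m-\mu)\le m^r\psi(a)\frac{1+rh}{(1+h)^r}.$$
Since $(1+h)^r\ge1+rh+(rh)^2/3$, the last fraction is at most $1-c$ for an absolute $c>0$. ∎

For a nonempty family define
$$\sigma_v=D_v-\mathbb E\big[p_v^{1-r}\mathbf 1_{1/p_v\in W}\big],\qquad\sigma=\sum_v\sigma_v.$$
Lemma 8 and $m_+^{r-1}<5$ give
$$\sigma_v\ge\mathbb E\zeta_v+\mathbb P(1/p_v\notin W),\qquad D_v\le5+\sigma_v.\tag{13}$$

**Lemma 11.** Every nonempty family satisfies $\bar g(f)\le(1+o(1))M-c\beta\sigma$.

*Proof.* Apply Lemma 7 to $V\setminus S$, and put $a_i=|Z_i|/k$ and $m_i=1/p_i$. Then
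$$\begin{aligned}
b\,\mathbb E\sum_i m_i^r\big(1-(1-a_i)^3\big)&\le M,\\
b\,\mathbb E\sum_i a_im_i^r&\le M,\\
b\,\mathbb E\sum_i a_im_i^r\mathbf 1_{m_i\in W}&=M-\beta\sigma.
\end{aligned}$$
The inequalities follow from (8), (2) and $r\ge3$. The equality holds because, given $p_v$, the vertex $v$ survives with probability $p_v$. Combining the three lines with weights $0.9$, $0.1-c$ and $c$ gives
$$b\,\mathbb E\sum_i m_i^r\big(\psi(a_i)-ca_i\mathbf 1_{m_i\notin W}\big)\le M-c\beta\sigma.\tag{14}$$

Choose $x_i$ for $(a_i,m_i)$ by Lemma 10, and put $s=\sum_i\lceil kx_i/q\rceil$. Then
$$g(s)\le(1+o(1))\,b\sum_i\mathbf 1_{x_i>0}(1+x_i)^r.$$
Since $qf\le|S|=\Delta+k\sum_i a_i(m_i-1)$, we also have
$$q(f-s)_+\le|\Delta|+k\sum_i\big(a_i(m_i-1)-x_i\big).$$
Insert these bounds in the second inequality of (11), apply (12), and take expectations. By (14),
$$\bar g(f)\le(1+o(1))\big(M-c\beta\sigma+Ar\beta\,\mathbb E|\Delta|\big).$$
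Finally, Lemma 9 and $M\ge b=k\beta$ give $r\beta\,\mathbb E|\Delta|\le Mr/\sqrt{k(r-1)}=o(M)$. ∎

### 6.3 A small surplus yields a piece

**Lemma 12.** There are absolute constants $\delta_0,C_1>0$ with the following property. If a nonempty family has $\sigma\le\delta|V|$, where $0<\delta\le\delta_0$, then it has a subfamily $\mathcal C$ with $k+\kappa/10\le|V(\mathcal C)|\le N_0$ whose boundary has size at most $C_1\delta k$.

*Proof.* Call $v$ *good* if $\sigma_v\le10^{-5}$. For small $\delta_0$, at least half of the vertices are good.

*Step 1: the size of a good neighbourhood.* Let $v$ be good and put $j=|N(v)|$. We have $\zeta_v\ge\frac13\min(1,z_v/\kappa)$. By (13) and Markov's inequality, with probability more than $1/2$ both $1/p_v\in W$ and $z_v\le\kappa/1000$ hold.

On this event, at most $k+\kappa/1000$ neighbours have label at most $1/m_+$, and at least $k$ have label at most $1/m_-$. A binomial distribution has a median within $1$ of its mean [8]. Therefore $j/m_+\le k+\kappa/1000+1$ and $j/m_-\ge k-1$, which gives
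$$k+\frac\kappa{10}\le|N[v]|\le k+\frac{1.45k}{r-1}.\tag{15}$$
In particular $z_v\le2.2\kappa$ always, and so $\mathbb Ez_v\le7\kappa\sigma_v$.

*Step 2: good neighbourhoods are nearly complete.* For good $v$, take a maximal collection of disjoint nonadjacent pairs in $N(v)$. Each pair lies among the $k$ lowest neighbours with probability $k(k-1)/(j(j-1))\ge1/4$. When it does, one of its vertices lies outside a chosen face attaining $p_v$, and is counted by $z_v$.

So there are at most $28\kappa\sigma_v$ pairs. Deleting them from $N[v]$ leaves a set $Q_v$ of pairwise adjacent vertices with $|N[v]\setminus Q_v|\le56\kappa\sigma_v$.

*Step 3: averaging.* Put $\omega(u,v)=\min\{1,|N[u]\setminus N[v]|/\kappa\}$. We claim that every vertex $u$ satisfies
$$\sum_{v\in N[u]}\omega(u,v)=O(k\sigma_u).$$
If $u$ is good, each $v\in Q_u$ has $Q_u\subseteq N[v]$, so $\omega(u,v)\le56\sigma_u$. There are at most $2k$ such terms, and at most $56\kappa\sigma_u$ other terms.

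If $u$ is not good, note that each neighbour shares at least $\binom{k-2}{r-2}$ edges with $u$. Hence $|N(u)|\le(k-1)D_u$, and $|N[u]|\le k(5+\sigma_u)=O(k\sigma_u)$. This proves the claim.

Summing over $u$, we find a good vertex $v$ such that $U=N[v]$ satisfies
$$\sum_{u\in U}\omega(u,v)=O(\delta k).$$

*Step 4: the subfamily.* Let $X=\{u\in U:\omega(u,v)<1\}$, so that $|U\setminus X|=O(\delta k)$. Let $\mathcal C$ consist of the members meeting $X$. Since $v\in X$, we have $U\subseteq V(\mathcal C)$.

Each member of $\mathcal C$ has fewer than $\kappa\le k/3$ vertices outside $U$, and hence at least $k/2$ vertices in $X$ if $\delta_0$ is small. Counting adjacent pairs between $X$ and $V(\mathcal C)\setminus U$ gives
$$\frac k2\,|V(\mathcal C)\setminus U|\le\sum_{u\in X}|N[u]\setminus U|=O(\delta k\kappa).$$
Thus $|V(\mathcal C)\setminus U|=O(\delta\kappa)$. For small $\delta_0$, the bounds on $|V(\mathcal C)|$ follow from (15) and (9). The boundary lies in $V(\mathcal C)\setminus X$, which has size $O(\delta k)$. ∎

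### 6.4 Completing the proof

Fix an absolute $\delta\le\min(\delta_0,1)$ so small that $\theta=C_1\delta$ satisfies $\theta\le1/100$ and $\theta^2\le c\delta/12$. Put $\eta=1/(11r)$. Since $r\ge3$,
$$\varepsilon=\theta^{r-1}\le\min\{\eta^2,\ c\delta/12\}.$$
Also $k/(1-\eta)\le k+\kappa/10$, so the subfamily in Lemma 12 is a piece.

A nonempty family with no piece therefore has $\sigma>\delta|V|$. By (13), it has $M\le\beta(5|V|+\sigma)\le6\beta\sigma/\delta$. If $C$ is large enough, Lemma 11 now gives
$$\bar g(f)\le(1-\varepsilon)M\quad\text{for every family with no piece.}\tag{16}$$

If $\mathcal K$ has a piece, apply Lemma 6. Since $f(\mathcal P)\ge1$, (11) and (16) give
$$g(f(\mathcal K))\le g(f(\mathcal P))+\bar g(f(\mathcal J))\le M(\mathcal K).$$

Suppose that $\mathcal K$ has no piece. By (5) we may assume $|V|>N_0$. Lemma 4 and (9) then give $M\ge(2-e^{-1.46})b>1.76b$. Put $x_0=1.75^{1/r}-1$ and $t_0=\lceil kx_0/q\rceil$. Then
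$$g(t_0)\le(1.75+o(1))b\le M,$$
which settles the case $f\le t_0$.

We have $Arx_0>1.78$. For $r=3$ this is a direct computation. For $r\ge4$ it follows from $A>3.2$ and $rx_0\ge\ln1.75$. Hence $g(t_0)\le Lt_0$. If $f>t_0$, then (10) gives $g(f)\le Lf$, so $g(f)=\bar g(f)\le M$ by (16). ∎

## 7. Proof of Theorem 3, case 3

Let $q=r$. By cases 1 and 2, we may assume $n>r(r-1)/7$ and $k<Cr^2$. In this section $C$ is fixed, $r$ is large, and $o(1)$ refers to $r\to\infty$. Then $\lambda:=r^2/k\in[1/C,8]$ and $\kappa\to\infty$.

Take $\delta=10^{-9}$, $\theta=1-\delta$ and $\eta=r/n$. Then $k/(1-\eta)=n$, and $\varepsilon=\theta^{r-1}\le\eta^2=o(1)$. By Lemma 6 and subadditivity, it suffices to prove
$$g(f)\le(1-\varepsilon)M\tag{17}$$
for every nonempty family with no piece. Fix such a family. Call $v$ *narrow* if $|N[v]|\le k+50\kappa$, and *wide* otherwise.

**Narrow vertices are rare.** Suppose that a member $K$ contains a set $X$ of at least $2\delta k$ narrow vertices. Let $\mathcal C$ consist of the members meeting $X$. Each of them misses at most $50\kappa$ vertices of $K$, and so contains at least half of $X$. Each vertex of $X$ has at most $50\kappa$ neighbours outside $K$. Double counting gives $|V(\mathcal C)\setminus K|\le100\kappa$. Hence
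$$|V(\mathcal C)|\le k+108\kappa\le k+\kappa\ln r-2r\le N_0.$$
The boundary avoids $X$, so it has at most $k+108\kappa-2\delta k\le\theta k$ vertices. Thus $\mathcal C$ is a piece, a contradiction.

Every member therefore has fewer than $2\delta k$ narrow vertices. For $z\le2\delta k$, (2) and concavity give $\phi(z)\ge\beta z/(3\delta)$. By Lemma 4 there are at most $3\delta M/\beta$ narrow vertices. Each has $\pi_v\le50/r$ by (1), so
$$r\beta\sum_{v\text{ narrow}}\pi_v\le150\delta M.\tag{18}$$
A wide vertex exists, so Lemma 4 also gives $M\ge1.9b$.

**Wide vertices have large degree.** Let $v$ be wide. Put $Y=(r-1)(1-p_v)$ and $y=\mathbb EY=(r-1)\pi_v$.

Among $\lceil k+49\kappa\rceil$ fixed neighbours of $v$, the number with label above $1-20/(r-1)$ is binomial with mean $(20+o(1))\kappa$. By Chebyshev's inequality, with probability $1-o(1)$ at least $k+20\kappa$ neighbours have label at most $1-20/(r-1)$. On this event either $Y\ge20$, or $z_v\ge20\kappa$ and hence $\zeta_v>0.99$.

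For $0\le\alpha\le8$ we have $p_v^{1-r}\ge e^Y\ge e^\alpha(1+Y-\alpha)$. The last inequality has slack at least $1$ when $Y\ge20$. Lemma 8 therefore gives
$$D_v\ge e^\alpha(1+y-\alpha)+0.9.\tag{19}$$

Put $\Gamma=3.3$ if $\lambda\le3/2$, and $\Gamma=e^\lambda/\lambda$ otherwise. Note that $\Gamma<400$. We claim that
$$D_v\ge(\Gamma+0.1)y.\tag{20}$$
If $\lambda\le3/2$, take $\alpha=\ln3.5$ in (19) to get $D_v\ge3.5y$. Otherwise take $\alpha=\lambda$. By (1) we have $y\ge\lambda-o(1)$, so
$$D_v-(\Gamma+0.1)y\ge0.9-0.1\lambda+(e^\lambda-\Gamma-0.1)(y-\lambda)\ge0.1-o(1).$$
This proves (20).

Combining (1), (18) and (20), we obtain
$$\Gamma\lambda bf\le\Gamma r\beta\sum_v\pi_v\le\Big(\frac r{r-1}\cdot\frac\Gamma{\Gamma+0.1}+150\delta\Gamma\Big)M\le(1-10^{-4})M.\tag{21}$$

**Bounding $g$.** We claim that
$$g(f)\le\max\{1.7b,\ (1+o(1))\Gamma\lambda bf\}.\tag{22}$$
For $\lambda j\le8$ we have
$$\binom{k+rj}r\le b\,e^{r^2j/(k-r)}=(1+o(1))e^{\lambda j}b.$$
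If $\lambda>3/2$, use $f$ parts equal to $1$.

Otherwise put $s=\lceil1/(2\lambda)\rceil$. If $f<s$, a single part costs at most $(e^{1/2}+o(1))b\le1.7b$. If $f\ge s$, write $f$ as a sum of integers $j\in[s,2s-1]$. Each satisfies $\lambda j\in[1/2,3/2]$, and $e^x\le3.3x$ on that interval. This proves (22).

Since $M\ge1.9b$ and $\varepsilon=o(1)$, (21) and (22) imply (17). This completes the proof of Theorem 3. ∎
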